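\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\hthree}{\mathbb{H}^3}
\newcommand{\htwo}{\mathbb{H}^2}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\comps}{\mathbb{C}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Convex ideal polyhedra and the areas of Voronoi cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I give a short proof of Rivin's theorem that a complete hyperbolic
punctured sphere of finite area bounds exactly one convex ideal
polyhedron in $\hthree$. The surface is divided into Voronoi cells of
area at most $2\pi$, and these are flattened into the Voronoi diagram of
a finite subset of $\comps$. This set, together with $\infty$, is the
vertex set of the polyhedron.
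\end{abstract}

\maketitle

\section{Introduction}

A \emph{convex ideal polyhedron} $P$ is the convex hull in $\hthree$ of
$N\geq3$ points of the sphere at infinity. If the points are concyclic,
as they must be for $N=3$, then $P$ is a polygon, and its boundary
$\partial P$ is understood to consist of its two sides. In either case
$\partial P$ is glued from ideal polygons, and small horospheres about
the vertices cut it in closed horocycles. It is therefore a complete
hyperbolic sphere with $N$ cusps, of area $2\pi(N-2)$.

My aim is to give an elementary proof of two theorems of Rivin \cite{R}.

\begin{theorem}[\textbf{Existence}]\label{exist}
Every complete hyperbolic surface $M$ of finite area which is
homeomorphic to a sphere with $N$ punctures is isometric to the boundary
of a convex ideal polyhedron.
\end{theorem}

\begin{theorem}[\textbf{Uniqueness}]\label{uniq}
Every isometry between the boundaries of two convex ideal polyhedra is
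induced by an isometry of $\hthree$.
\end{theorem}

Both come from one observation. A Euclidean triangle with base angles
$\alpha,\beta$ has apex angle $\pi-\alpha-\beta$, and this number is also
the \emph{area} of the hyperbolic triangle with angles $\alpha,\beta,0$.
Prescribing cone angles thus becomes a matter of prescribing areas, which
is easy.

\begin{proof}[Outline of the proofs]
Set one cusp of $M$ aside, give weights to the others, and divide $M$
into their Voronoi cells. There is exactly one choice of nonnegative
weights for which every cell has area at most $2\pi$, with equality where
the weight is positive (Theorem \ref{balance}). Cut each cell into
triangles with apex at its cusp, and replace these by Euclidean triangles
with the same base angles. A cell of area $A$ becomes a cone of angle
$A$. After inserting a sector wherever $A<2\pi$, we have the Euclidean
plane with the Voronoi diagram of a finite set $Z$. The reverse operation
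turns the Voronoi diagram of any $Z$ into the boundary of the convex hull
of $Z\cup\{\infty\}$ (Theorem \ref{dome}). This gives existence, and the
uniqueness of the weights gives uniqueness.
\end{proof}

Rivin deduced uniqueness from a rigidity theorem of Cauchy type, and
existence from uniqueness by invariance of domain in Teichm\"uller space.
The proof closest to the present one is Springborn's \cite{S}. The plan
of sending one cusp to $\infty$ and solving a convex problem with one
bounded-below variable for each remaining cusp is his. His function is
assembled from Lobachevsky's function over a varying Delaunay
triangulation, and its study uses Penner coordinates, the Epstein--Penner
construction \cite{EP} and Akiyoshi's extension of it. None of these
tools is needed here. Apart from the standard description of cusps, I use
the Gauss--Bonnet formula, the fact that a local isometry of complete
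connected surfaces is a covering, and the fact that a complete simply
connected flat surface is the plane.

Several ingredients have appeared in other settings. Cutting a cusped
surface along its Voronoi graph and along rays to the cusps is due to
Bowditch and Epstein \cite{BE}. The passage between decorated hyperbolic
surfaces and flat cone surfaces is developed in \cite{P,BPS,GLSW}, and
Budd and Curien \cite{BC} relate the Voronoi tree of a single cusp to a
tree of Euclidean triangles. In their work on convergence of discrete
conformal maps, Lin and Liu \cite[\S6]{LL} express Euclidean cone angles
by integrals attached to horocyclic Voronoi cells and use this in a
comparison principle, so I claim no priority for the observation above.
Prescribing the measures of cells by maximizing a concave function of the
weights is the method of Aurenhammer, Hoffmann and Aronov \cite{AHA},
familiar in optimal transport. What I add is the reduction of Rivin's
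theorems to such a problem about areas.

\section{Voronoi geometry of the punctured sphere}

\subsection{Geometry of twin triangles}

We use the upper half-plane model of $\htwo$, with coordinate $w=x+iy$.
Fix $a>0$ and $-\pi/2\leq\theta_-<\theta_+\leq\pi/2$. As $(\theta,r)$
ranges over
\[
\theta_-\leq\theta\leq\theta_+,\qquad r>0,\qquad r\cos\theta\leq a,
\]
the points
\[
r(\sin\theta-i\cos\theta)\in\comps
\qquad\text{and}\qquad
\sin\theta+ia/r\in\htwo
\]
fill out a Euclidean triangle $E$ with apex $0$ and a hyperbolic triangle
$H$ with apex $\infty$. Call $E$ and $H$ \emph{twins}, and identify them
by means of $(\theta,r)$. This preserves orientation. On $E$ the function
$r$ is the distance to the apex. On $H$ we have $r=a/y$, so $\log r$ is a
Busemann function of the apex.

The \emph{base} $r\cos\theta=a$ lies on a horizontal line in $E$ and on
the unit circle in $H$. The sides $\theta=\theta_\pm$ are the right and
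left \emph{legs}. A leg meets the base at a \emph{corner}, unless
$\theta=\pm\pi/2$ on it. In that case $r$ takes all positive values on
the leg, $E$ is unbounded, and we call the leg \emph{long}.

\begin{lemma}\label{twins}
Along the base and the legs, the length elements satisfy $ds_H=ds_E/r$.
The twins have equal angles at each corner. The area of $H$ equals the
apex angle of $E$.
\end{lemma}

\begin{proof}
The two length elements are $dr/r$ and $dr$ on a leg, and
$d\theta/\cos\theta$ and $r\,d\theta/\cos\theta$ on the base. The corner
angles are $\pi/2\mp\theta_\pm$ in both triangles. The area of $H$ is
$\int_{\sin\theta_-}^{\sin\theta_+}dx/\sqrt{1-x^2}=\theta_+-\theta_-$.
\end{proof}

Thus a gluing of sides which preserves $r$ is isometric in one geometry
exactly when it is isometric in the other, and the total angle around a
corner is the same in both.

\begin{definition}
A \emph{radial tiling} of a hyperbolic surface is a decomposition into
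finitely many triangles $H$, glued base to base and leg to leg so that
$r$ is continuous, with at least three bases issuing from each corner.
\end{definition}

\begin{lemma}\label{read}
A radial tiling is determined by its function $r$.
\end{lemma}

\begin{proof}
The function $r$ is smooth across a leg and has a crease along a base.
So the bases form the graph where $r$ is not smooth, and the corners are
its branch points. The legs are those gradient lines of $r$ which end at
a corner or never reach the graph.
\end{proof}

\subsection{Geometry of cells}

Let $M$ be as in Theorem \ref{exist}. Orient it, and call its cusps
$v_0,\dots,v_n$. Its area is $2\pi(n-1)$, so $n\geq2$. For
$1\leq j\leq n$ let $b_j\colon M\to\reals$ be the signed distance to a
small closed horocycle about $v_j$, negative on the side of the cusp,
plus a constant. A different horocycle only changes the constant, which
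we now fix.

Choose the universal covering $\htwo\to M$ so that $\infty$ is a lift of
$v_0$. The lift of $e^{b_j}$ is
\[
\min_\xi\frac{|w-\xi|^2}{d_\xi\,y},
\]
where $\xi\in\reals$ runs over the lifts of $v_j$, and the numbers
$d_\xi$ are proportional to the Euclidean diameters of the lifted
horocycles. These bound disjoint discs, and the picture is invariant
under a translation $w\mapsto w+L$. Hence only finitely many $d_\xi$ per
period exceed any given positive number. Normalize $b_j$ so that the
largest $d_\xi$ is $1$.

For \emph{weights} $u\in\reals^n$ put
\[
\beta_u=\min_{1\leq j\leq n}(b_j+u_j),\qquad
V_j(u)=\{\beta_u=b_j+u_j\},\qquad
A_j(u)=\operatorname{area}V_j(u).
\]
The \emph{cell} $V_j(u)$ contains a neighborhood of $v_j$. The cusp $v_0$
has no cell.

\begin{lemma}\label{cells}
The surface $M$ has a radial tiling with $r=e^{\beta_u}$, in which
$V_j(u)$ is the union of the triangles with apex $v_j$. Every long leg
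runs out to $v_0$, and one issues from $v_j$ if and only if
$u_j=\min u$.
\end{lemma}

\begin{proof}
The lift of $r=e^{\beta_u}$ is the minimum of the functions
\[
r_\xi=\frac{|w-\xi|^2}{\delta_\xi\,y}\geq\frac{y}{\delta_\xi},
\qquad \delta_\xi=e^{-u_j}d_\xi\quad(\xi\text{ a lift of }v_j,\ j\geq1).
\]
Locally only finitely many of them compete, and each inequality
$r_\xi\leq r_\eta$ defines a hyperbolic half-plane. So the sets
$D_\xi=\{r=r_\xi\}$ form a locally finite tiling of $\htwo$ by convex
polygons, edge to edge, with at least three edges at every vertex.

Let $\delta=e^{-\min u}$ be the largest value of $\delta_\xi$, and let
$\delta'<\delta$ bound all its other values. For large $y$ we have
$r\leq(L^2+y^2)/(\delta y)<y/\delta'$. Thus near $v_0$ only those $\xi$
with $\delta_\xi=\delta$ attain the minimum, and the edges there are
vertical, finitely many per period. There are no edges near the other
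cusps, and the rest of $M$ is compact. So $M$ contains finitely many
edges.

Temporarily move $\xi$ to $\infty$. Then $r_\xi$ is a multiple of $1/y$,
and $D_\xi$ is the region above a periodic family of semicircles. It has
finitely many edges and finite area per period, so it is the union of the
triangles standing vertically over its edges. A similarity taking such an
edge into the unit circle puts the triangle in the form $H$, with
$r=a/y$. This gives the radial tiling.

Return to the original coordinate. Along a long leg $r\to\infty$, so the
leg runs out to $v_0$. If it issues from a lift $\xi$ of $v_j$, this
forces $\delta_\xi=\delta$, whence $u_j=\min u$. Conversely, if
$u_j=\min u$, some lift $\xi$ of $v_j$ has $\delta_\xi=\delta$. On the
vertical line over $\xi$ we have $r_\xi=y/\delta\leq r_\eta$ for all
$\eta$. This geodesic from the apex never leaves $D_\xi$, so it is a long
leg.
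\end{proof}

\subsection{Areas of cells}

\begin{definition}
The weights $u$ are \emph{balanced} if for every $j$ we have $u_j\geq0$
and $A_j(u)\leq2\pi$, and at least one of the two is an equality.
\end{definition}

Since $\sum A_j(u)=2\pi(n-1)$, balanced weights have $\min u=0$.

\begin{theorem}\label{balance}
There is exactly one balanced $u$.
\end{theorem}

\begin{proof}
The $b_j$ are $1$-Lipschitz and the area of a cusp decays exponentially
with depth, so the $b_j$ are integrable. Put
\[
\Phi(u)=\int_M\beta_u\,dA-2\pi\sum_j u_j .
\]
This function is continuous. The cells overlap in null sets, so dominated
convergence gives $\partial\Phi/\partial u_j=A_j(u)-2\pi$. From
$\beta_u\leq\max_j b_j+\min u$ we get
\[
\Phi(u)\leq C+2\pi(n-1)\min u-2\pi\sum_j u_j\leq C-2\pi\max u .
\]
Hence $\Phi$ attains a maximum on $[0,\infty)^n$. There
$\partial\Phi/\partial u_j\leq0$, with equality if $u_j>0$, so the
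maximum point is balanced.

Now let $u$ and $u'$ be balanced. On $V_j(u)$ we have
$\beta_{u'}-\beta_u\leq u_j'-u_j$, so
\[
\Phi(u')-\Phi(u)\leq\sum_j\bigl(A_j(u)-2\pi\bigr)(u_j'-u_j)\leq0,
\]
because $A_j(u)<2\pi$ implies $u_j=0\leq u_j'$. By symmetry
$\Phi(u)=\Phi(u')$, and therefore $\beta_{u'}-\beta_u=u_j'-u_j$ throughout
$V_j(u)$. A continuous function on $M$ with finitely many values is
constant, so $u_j'-u_j$ does not depend on $j$. As $\min u=\min u'=0$, we
have $u=u'$.
\end{proof}

\section{Geometry of planar Voronoi diagrams}

Let $Z=\{z_1,\dots,z_n\}\subset\comps$, with $n\geq2$, and let
$r=\dist(\cdot,Z)$. The Voronoi cell of $z_j$ is the convex polygon on
which $r(z)=|z-z_j|$. Coning its edges to $z_j$ gives triangles of the
form $E$. What remains of the cell is the interior of the convex cone
formed by the rays from $z_j$ that never leave the cell. This is an open
sector, possibly empty; call its angle $\sigma_j$. A ray stays in the
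cell exactly when $z_j$ is a farthest point of $Z$ in the direction of
the ray. That point is unique for all but finitely many directions, so
$\sum\sigma_j=2\pi$.

Delete $Z$ and the open sectors, glue together the two long legs bounding
each sector so as to preserve $r$, and replace every triangle by its
twin. Call the result $M(Z)$. By Lemma \ref{twins} it is a connected
oriented hyperbolic surface without cone points. It is radially tiled,
its $j$th cell has area $2\pi-\sigma_j$, and its total area is
$2\pi(n-1)$. It is complete, because $\log r$ is proper and
$1$-Lipschitz on it.

Let $P(Z)$ be the convex hull of $Z\cup\{\infty\}$ in the upper
half-space, with its boundary oriented as seen from inside. If $Z$ is
collinear, regard $P(Z)$ for this purpose as a thin solid.

\begin{theorem}\label{dome}
There is an orientation-preserving isometry
$\varphi_Z\colon M(Z)\to\partial P(Z)$ taking the apex of the $j$th cell
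to $z_j$. It commutes with orientation-preserving similarities of
$\comps$.
\end{theorem}

\begin{proof}
Write $P=P(Z)$. Its support planes stand over the boundaries of open
discs and half-planes that miss $Z$. Let $e$ be a Voronoi edge, lying
between $z_j$ and $z_k$, and let $2a=|z_j-z_k|$. The points of $e$ are the
centers of the empty discs with $z_j$ and $z_k$ on their boundary. Hence
the geodesic $\gamma$ from $z_k$ to $z_j$ is an edge of $P$, and the two
ends of $e$ give the two faces at $\gamma$. A finite end gives a face on
a hemisphere centered at that end, and an infinite end gives a vertical
face. Looking from above along $\gamma$, the right end gives the face on
the right, since an empty disc moving to the right can meet new points
only on that side.

Let $H$ be the twin of the triangle $E$ with base $e$ and apex $z_j$. Its
neighbor across the base is its mirror image in the unit circle. Let $m$
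be the highest point of $\gamma$, which has height $a$. Since
$\partial P$ is complete, there is a unique orientation-preserving local
isometry $\varphi_e\colon\htwo\to\partial P$ carrying the imaginary axis
onto $\gamma$, with $i\mapsto m$ and $\infty\mapsto z_j$. Define
$\varphi_Z$ to be $\varphi_e$ on $H$ and on its mirror image. The
half-turn $w\mapsto-1/w$ shows that this is symmetric in $j$ and $k$.

We must check that these maps agree along legs. Consider the right leg of
$H$, the left one being similar, and write $\theta=\theta_+$. Let $F$ be
the face to the right of $\gamma$, let $\Pi$ be its plane, and let $o$ be
the highest point of $\Pi$, with $o=\infty$ if $\Pi$ is vertical. The
inclusion of $F$ extends to a local isometry $p_F\colon\Pi\to\partial P$.
Then $\varphi_e=p_F\circ\iota$, where the isometry
$\iota\colon\htwo\to\Pi$ agrees with $\varphi_e$ on the imaginary axis
and takes $\{x>0\}$ to the side of $\gamma$ containing $F$. We claim that
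\[
\iota(\sin\theta+i\cos\theta)=o .
\]
Indeed, $\iota$ takes the unit semicircle to the geodesic of $\Pi$
perpendicular to $\gamma$ at $m$, which by symmetry passes through $o$.
If $\theta=\pi/2$, then $F$ lies vertically above $\gamma$, and
$\iota(1)=\infty$. Otherwise the center of the hemisphere $\Pi$ is the
right corner of $E$, at signed distance $a\tan\theta$ to the right of the
point below $m$. So the arc from $m$ to $o$ turns through the signed
angle $\theta$, as does the arc from $i$ to $\sin\theta+i\cos\theta$.
Each arc has one end at the top of its semicircle, so their signed
hyperbolic lengths are equal. This proves the claim.

Thus $\iota$ maps the leg onto the geodesic from $z_j$ to $o$. Moreover,
it takes the horocycle $y=a/r$ into the horosphere of Euclidean radius
$r$ at $z_j$. This holds for $r=a$, since that horosphere passes through
$m$, and then for all $r$, since $\log r$ measures distance in both
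families. Consequently \emph{the map on the leg, as a function of $r$,
depends only on $z_j$ and $F$.}

Two triangles which share a leg in $\comps$ give the same $F$. It
corresponds to the largest empty disc or half-plane having the leg as an
inner normal at $z_j$. If instead two long legs bound a sector, then
$z_j$ is an extreme point of the Euclidean convex hull of $Z$. The
vertical line over $z_j$ is then an edge of $P$, and both legs are mapped
onto it with the same parametrization. So $\varphi_Z$ is well defined.

Orientation-preserving isometries of $\htwo$ which agree on a segment are
equal, so $\varphi_Z$ is a local isometry also along the sides and at the
corners. As $M(Z)$ is complete, $\varphi_Z$ is a covering. Both surfaces
have area $2\pi(n-1)$, so the degree is one. The last assertion is clear
from the definition of $\varphi_e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
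Take the balanced weights $u$ and the tiling of Lemma \ref{cells}.
Replace every triangle by its Euclidean twin, and for $j\geq1$ fill in
the puncture $v_j$ with a point $z_j$. By Lemma \ref{twins} the resulting
surface is flat, except for a cone angle $A_j(u)\leq2\pi$ at $z_j$. If
$A_j(u)<2\pi$, then $u_j=0=\min u$, so a long leg issues from $z_j$. Slit
the surface along one such leg and insert an infinite sector of angle
$2\pi-A_j(u)$, on which $r$ is the distance to the tip.

We now have a flat surface without cone points, homeomorphic to the
sphere minus $v_0$. It is complete, because $r$ is proper and
$1$-Lipschitz. Hence it is the plane $\comps$. Put
$Z=\{z_1,\dots,z_n\}$. Since $r$ is $1$-Lipschitz and vanishes on $Z$, we
have $r\leq\dist(\cdot,Z)$. On a piece with apex $z_j$ we have
$r(z)=|z-z_j|$. So $r=\dist(\cdot,Z)$.

As in Lemma \ref{read}, the bases are the edges of the graph in
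$\comps\setminus Z$ where $r$ is not smooth, that is, the Voronoi edges
of $Z$. Our triangles are therefore the cones over these edges, and the
inserted sectors are what remains. The construction of $M(Z)$ thus undoes
what we have just done, and $M=M(Z)$. By Theorem \ref{dome}, $M$ is
isometric to $\partial P(Z)$.
\end{proof}

\section{The polyhedron can be recovered from its metric}

It remains to see that every polyhedron arises from balanced weights.

\begin{lemma}\label{converse}
Suppose $M$ is identified isometrically with $M(Z)$, so that $v_j$ is the
apex of the $j$th cell for $1\leq j\leq n$. After $Z$ is rescaled, the
tiling of $M(Z)$ and its function $r$ are those given by Lemma
\ref{cells} for the balanced weights.
\end{lemma}

\begin{proof}
Near $v_j$ the level curves of $r$ are closed horocycles, and
$\log r=b_j+u_j$ for some constant $u_j$. We may use one of these
horocycles to define $b_j$. Since $\log r$ is $1$-Lipschitz,
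$\log r\leq b_j+u_j$ on all of $M$. Equality holds on the $j$th cell,
because there $\log r$ decreases at unit speed along a ray to $v_j$.
Hence $\log r=\beta_u$. By Lemma \ref{read} the tiling is that of Lemma
\ref{cells}, and so $A_j(u)=2\pi-\sigma_j\leq2\pi$.

Rescaling $Z$ adds a common constant to the $u_j$, so we can arrange that
$\min u=0$. If $A_j(u)<2\pi$, then $\sigma_j>0$, so a long leg issues from
$v_j$, and $u_j=0$ by Lemma \ref{cells}. Thus $u$ is balanced.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniq}]
Let $f\colon\partial P\to\partial P'$ be an isometry. After moving the
polyhedra by isometries of $\hthree$, we may assume that $P=P(Z)$ and
$P'=P(Z')$, and that $f$ preserves orientation and takes each cusp $z_j$
to $z_j'$. Identify $M=\partial P$ with $M(Z)$ by $\varphi_Z$, and with
$M(Z')$ by $f^{-1}\circ\varphi_{Z'}$. Rescalings are isometries of
$\hthree$, so by Lemma \ref{converse} and Theorem \ref{balance} we may
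also assume that the two tilings of $M$, and the two functions $r$,
coincide.

The two Voronoi diagrams are then made of the same Euclidean triangles.
They also have the same sectors in the same places: we have
$\sigma_j=2\pi-A_j(u)=\sigma_j'$, and when this is positive the closed-up
sector is the only long leg issuing from $v_j$. Hence
$\varphi_{Z'}^{-1}\circ f\circ\varphi_Z$ is induced by an
orientation-preserving isometry $g$ of $\comps$ with $g(Z)=Z'$. By the
last assertion of Theorem \ref{dome}, the extension of $g$ to $\hthree$
induces $f$.
\end{proof}

\section{A direction for further work}

Rivin \cite{R} also states a uniqueness theorem for generalized
polyhedra, which may have finite and hyperideal vertices. I have not
treated these. It would be interesting to know whether their realization
can likewise be reduced to prescribing the measures of Voronoi cells on
the given surface.

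\end{document}
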